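\documentclass[12pt,journal,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\eu}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\X}{{\bf X}}
\newcommand{\I}{{\bf I}}
\newcommand{\F}{{\bf F}}
\newcommand{\B}{{\bf B}}
\newcommand{\V}{{\bf V}}
\newcommand{\Err}{{\bf E}}
\newcommand{\Ch}{\mathcal{L}}
\newcommand{\Ent}{\mathsf{H}}

\title{On Estimating a Gaussian Random Displacement without an Entangled Ancilla}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the joint estimation of the position and momentum shifts of $n$ bosonic modes, when the shifts are Gaussian with variance $v$ and the receiver holds no entangled ancilla. The best Gaussian sensor is known, and non-Gaussian probes outperform it when $v$ is small. The optimum over all probes and measurements has remained open, except for one mode at $v=1$.

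Two thresholds are identified, with no restriction on the energy of the probe. First, Gaussian sensors are optimal for every $n$ and every weighting of the errors if and only if $v\ge 1/2$. In this regime the whole region of achievable error matrices is found. The result extends to all phase-insensitive Gaussian channels, and shows that non-Gaussian probes give no advantage at any $v$ once the loss reaches one half. The main tool is a new inequality that combines the two operator orderings of a second moment.

Second, in the absence of noise, the error per quadrature can be driven to zero as $n\to\infty$ if and only if $v\le 1/\eu$. Just above this point the limiting error is $(\eu v-1)^{1+o(1)}$.
\end{abstract}

\section{Introduction}

Consider $n$ bosonic modes that are prepared in a probe state $\rho$, sent through a channel, and displaced in phase space by a random vector:
\begin{align}
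\rho_{\X}=U(\X)\,\Ch_{\tau,y}(\rho)\,U(\X)^\dagger,\qquad \X\sim\mathcal N({\bf 0},v\I), \label{eq:model}
\end{align}
where $\X\in\R^{2n}$, $v>0$, and the unitary $U(x)$ adds $x$ to the quadratures $(q_1,p_1,\dots,q_n,p_n)$. Our units are such that the vacuum has variance $1/2$. The map $\Ch_{\tau,y}$ acts on every mode as the phase-insensitive Gaussian channel with gain $\tau>0$ and added noise variance $y\ge|1-\tau|/2$. The \emph{noiseless case} is $\tau=1$, $y=0$. We set
\begin{align}
w:=y+v,\qquad \kappa:=\frac{1+\tau}{2},\qquad k:=\min(w,\kappa). \label{eq:params}
\end{align}
The received state, averaged over the prior, is $\sigma:=\E[\rho_\X]=\Ch_{\tau,w}(\rho)$.

A \emph{strategy} consists of a probe $\rho$ and a positive operator-valued measure (POVM) whose outcome $\hat\X\in\R^{2n}$ is square integrable. The probe may be entangled across the $n$ modes, and the measurement may be collective. We also allow the pair to be drawn at random from a finite list. All outcomes are kept, so there is no post-selection. The \emph{error matrix} of a strategy is
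\begin{align}
\Err:=\E\big[(\X-\hat\X)(\X-\hat\X)^{\rm T}\big].
\end{align}

The model in \eqref{eq:model} describes the sensing of a force of unknown amplitude and phase. It is also closely related to syndrome extraction in bosonic codes. Since $q_j$ and $p_j$ do not commute, their shifts cannot both be read off directly. Three approaches to this difficulty have been studied:
\begin{enumerate}
\item {\it Gaussian probes}: a coherent state with heterodyne detection measures both shifts with some noise~\cite{YuenLax}. A squeezed state with homodyne detection measures one shift accurately and gives up the other.
\item {\it An entangled ancilla}: if the receiver stores half of a two-mode squeezed state, then in the noiseless case both shifts can be measured arbitrarily well~\cite{Genoni}. The stored mode must be shielded from the signal.
\item {\it Non-Gaussian probes}: a Gottesman--Kitaev--Preskill (GKP) grid state~\cite{GKP} reveals both shifts modulo a lattice~\cite{DTW}. No ancilla is needed, but large shifts are confused with small ones.
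\end{enumerate}
We ask how much the third approach can gain over the first, and when it can match the second. These questions lead to the following two problems.

\begin{definition}(\emph{Error-region problem}.)
Find the closure $\mathcal R_n$ of the set of real symmetric matrices $\Err'$ such that $\Err'\succeq\Err$ for the error matrix $\Err$ of some strategy.
\end{definition}

\begin{definition}(\emph{min-MSE problem}.)
Find the minimum mean square error (MSE) per quadrature,
\begin{align}
D_n(v):=\min_{\Err\in\mathcal R_n}\frac{1}{2n}\Tr\,\Err .
\end{align}
\end{definition}

The set $\mathcal R_n$ is convex, so finding it is the same as minimizing $\Tr({\bf W}\Err)$ for every weight matrix ${\bf W}\succeq0$. Product strategies show that $nD_n(v)$ is subadditive in $n$. Hence $D_\infty(v):=\lim_n D_n(v)=\inf_nD_n(v)$ exists.

\subsection{Notation}
Logarithms are natural. The symplectic form is $\Omega=\bigoplus_{j=1}^n\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The matrix $\Pi:=(\I-i\Omega)/2$ is an orthogonal projector of rank $n$ on $\mathbb C^{2n}$, and its complex conjugate is $\bar\Pi=\I-\Pi$. With $a_j=(q_j+ip_j)/\sqrt2$, the Weyl operators are $W(z)=\exp\sum_j(z_ja_j^\dagger-\bar z_ja_j)$ for $z\in\mathbb C^n$. Thus $U(x)=W(\alpha(x))$, where $\alpha_j(x)=(x_{2j-1}+ix_{2j})/\sqrt2$. In terms of the characteristic function $\chi_\rho(z)=\Tr[\rho W(z)]$, the channel is given by
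\begin{align}
\chi_{\Ch_{\tau,y}(\rho)}(z)=\chi_\rho(\sqrt\tau z)\,\eu^{-y\|z\|^2}. \label{eq:channel}
\end{align}
A real symmetric matrix $\V$ is the covariance matrix of a Gaussian state if and only if $\V\pm i\Omega/2\succeq0$; see~\cite{HolevoBook} for this background. We write $\gamma$ for the density of $\X$. The von Neumann, Shannon and differential entropies are denoted by $\Ent$, $H$ and $h$. Finally, $g(t):=(1+t)\log(1+t)-t\log t$ is the largest entropy of one mode with mean photon number $t$.

\section{Past Work and Paper Contributions}

A \emph{Gaussian strategy} uses a centered Gaussian probe with covariance $\V$, and the POVM $U(x)\rho'U(x)^\dagger dx/(2\pi)^n$ generated by a centered Gaussian state $\rho'$ with covariance $\V'$. The receiver then observes
\begin{align}
\X+{\bf Z},\qquad {\bf Z}\sim\mathcal N({\bf 0},\,y\I+\tau\V+\V'), \label{eq:gaussobs}
\end{align}
with ${\bf Z}$ independent of $\X$, and applies any estimator. Let $\mathcal G_n\subseteq\mathcal R_n$ be the region obtained from random choices among Gaussian strategies. Homodyne detection is included as a limit.

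The Bayesian limit for coherent probes appears in~\cite{YuenLax,Genoni}. Duivenvoorden {\it et al.}~\cite{DTW} showed that a single-mode grid state can resolve both components of a displacement of bounded size. Hanamura {\it et al.}~\cite{Hanamura} studied general probes under a Gaussian prior. Their results include the following (their variance parameter is our $2v$).

\begin{prop}\label{prop:hanamura}(\emph{Gaussian bound}~\cite{Hanamura}.)
In the noiseless case with $n=1$, the infimum of the MSE per quadrature over Gaussian strategies is
\begin{align}
D_{\rm G}(v)=\begin{cases} v/2,& v\le1,\\ v/(1+v),& v\ge1.\end{cases} \label{eq:DG}
\end{align}
At $v=1$ this bound holds for all probes and measurements.
\end{prop}

The work in~\cite{Hanamura} allows post-selection, and Proposition~\ref{prop:hanamura} holds in that setting too. It also shows that Fock and grid states can beat \eqref{eq:DG} after post-selection, and an experiment with single photons followed~\cite{HanamuraExp}. The lower bound for general probes in~\cite{Hanamura} depends on a photon-number cutoff and becomes trivial as the cutoff grows. Finding the best probe and POVM is listed there as future work. To our knowledge, $D_n(v)$ has not been determined at any point other than $n=v=1$.

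Related thresholds are known for quantum communication over the averaged channel $\Ch_{\tau,w}$. Harrington and Preskill~\cite{HP} used symplectic lattices to correct Gaussian displacements of variance below $1/\eu$. Such lattices also give $D_\infty(v)=0$ for $v<1/\eu$. The volume argument that limits lattices does not apply to general probes, and quantum communication is in fact possible beyond $1/\eu$. The channel $\Ch_{\tau,w}$ is antidegradable exactly when $w\ge\tau/2$~\cite{Lami}, and it was recently shown that this is the only obstruction to communication.

\begin{prop}\label{prop:Q}(\emph{Positive quantum capacity}~\cite{Gaussland}; for $\tau=1$ see also~\cite[Theorem 4]{Mele}.)
If $w<\tau/2$, then the one-mode channel $\Ch_{\tau,w}$ has positive quantum capacity.
\end{prop}

We use Proposition~\ref{prop:Q} only for part 2) of Theorem~\ref{thm:main}.

\subsection{Contributions and Paper Outline}
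Section~\ref{sec:main} states the results:
\begin{itemize}
\item Theorem~\ref{thm:main} shows that $\mathcal R_n=\mathcal G_n$ for all $n$ if and only if $w\ge\tau/2$. Proposition~\ref{prop:G} describes this region explicitly.
\item Corollary~\ref{cor:D} solves the min-MSE problem in the same regime.
\item Theorem~\ref{thm:threshold} shows that in the noiseless case $D_\infty(v)=0$ if and only if $v\le1/\eu$, and determines the exponent with which the error appears.
\end{itemize}
The two converse arguments are developed next:
\begin{itemize}
\item Section~\ref{sec:moment} gives a second-moment inequality that holds for every probe, and derives Theorem~\ref{thm:main} from it.
\item Section~\ref{sec:entropy} proves the lower bound in Theorem~\ref{thm:threshold} by estimating one conditional entropy in two ways.
\end{itemize}
The remaining proofs are collected in the appendices.

\section{Main Results}\label{sec:main}

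\subsection{Error-region problem: optimality of Gaussian strategies}
Let
\begin{align}
\B&:=w\I-ik\Omega=(w+k)\Pi+(w-k)\bar\Pi\succeq0, \label{eq:B}\\
\mathcal F&:=\big\{\F\text{ real symmetric}:\ \F\succeq0,\ \F^{1/2}\B\F^{1/2}\preceq\I\big\}.
\end{align}
The last condition is equivalent to $\B^{1/2}\F\B^{1/2}\preceq\I$, so $\mathcal F$ is closed and convex. For $\F\in\mathcal F$, the matrix $\F^{1/2}\Pi\F^{1/2}$ has rank at most $n$, norm at most $1/(w+k)$, and trace $\frac12\Tr\,\F$. Therefore
\begin{align}
\Tr\,\F\le\frac{2n}{w+k}, \label{eq:trace}
\end{align}
with equality for $\F=\I/(w+k)\in\mathcal F$. In particular, $\mathcal F$ is compact.

\begin{prop}\label{prop:G}
For all $n,\tau,y$ and $v$,
\begin{align}
\mathcal G_n=\big\{\Err:\ \Err\succeq v\I-v^2\F\text{ for some }\F\in\mathcal F\big\}. \label{eq:region}
\end{align}
If $w\le\kappa$, then every $\Err\in\mathcal G_n$ satisfies
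\begin{align}
\Err_{11}+\Err_{22}\ge2v-\frac{v^2}{w}. \label{eq:firstmode}
\end{align}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:G}.
\end{IEEEproof}

\begin{theorem}\label{thm:main}({\it Gaussian optimality.})
\begin{enumerate}
\item If $w\ge\tau/2$, then $\mathcal R_n=\mathcal G_n$ for every $n$.
\item If $w<\tau/2$, then $\mathcal R_n\ne\mathcal G_n$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proofmain}.
\end{IEEEproof}

Combining part 1) with \eqref{eq:trace} and \eqref{eq:region} gives the following.

\begin{cor}\label{cor:D}
If $w\ge\tau/2$, then for every $n$
\begin{align}
D_n(v)=v-\frac{v^2}{w+\min\left(w,\frac{1+\tau}2\right)}. \label{eq:D}
\end{align}
In particular, in the noiseless case $D_n(v)=D_{\rm G}(v)$ for all $v\ge1/2$.
\end{cor}

For $w\ge\kappa$ the value in \eqref{eq:D} is attained by the vacuum with heterodyne detection. For $w\le\kappa$ it is approached by strongly squeezed states with homodyne detection. Neither scheme entangles the modes. Two consequences are worth noting:
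\begin{itemize}
\item If $\tau\le1/2$, then $y\ge(1-\tau)/2\ge\tau/2$. Thus, once half of the probe is lost, Gaussian strategies are optimal for \emph{every} prior variance.
\item In the noiseless one-mode case, a Gaussian unitary turns a prior with covariance $\Sigma\succ0$ into an isotropic prior with $v=\sqrt{\det\Sigma}$. Gaussian strategies are therefore optimal for every weighted MSE whenever $\det\Sigma\ge1/4$.
\end{itemize}

\subsection{min-MSE problem: the threshold for vanishing error}
In this subsection the channel is noiseless, so that an entangled ancilla would make the error arbitrarily small for any $v$. We first give an upper bound based on grid states.

\begin{prop}\label{prop:ach}
Let $K$ be a prime, $L=\sqrt{2\pi K}$, and $X\sim\mathcal N(0,v)$. If
\begin{align}
\frac12\log(\eu v)+\sum_{j\in\Z\setminus\{0\}}\eu^{-2\pi Kvj^2}<\Pr\left(|X|>\frac L2\right), \label{eq:cond}
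\end{align}
then
\begin{align}
D_\infty(v)\le4\,\E\big[X^2\,1_{\{|X|\ge L/2\}}\big]. \label{eq:ach}
\end{align}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

\begin{theorem}\label{thm:threshold}({\it Threshold at $1/\eu$.})
In the noiseless case, for all $n$ and $v$,
\begin{align}
2\,g\big(vD_n(v)\big)\ge\log(\eu v). \label{eq:conv}
\end{align}
Moreover, $D_\infty(v)=0$ if and only if $v\le1/\eu$, and
\begin{align}
D_\infty(v)=(\eu v-1)^{1+o(1)}\quad\text{as }v\downarrow1/\eu. \label{eq:exponent}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proofthr}.
\end{IEEEproof}

By \eqref{eq:exponent}, the limiting error does not jump to its Gaussian value at $1/\eu$. Hence $D_\infty(v)<D_{\rm G}(v)$ on an interval that extends strictly beyond $1/\eu$.

\section{A Second-Moment Inequality for Arbitrary Probes}\label{sec:moment}

An estimator with a small second moment cannot be strongly correlated with $\X$. We need a sharp form of this statement in which the constants do not depend on the probe. For a bounded operator $S$, define $u(S),u'(S)\in\mathbb C^n$ by
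\begin{align}
u_j(S):=\frac1v\E\big[\overline{\alpha_j(\X)}\,\Tr(\rho_\X S)\big],\qquad
u'_j(S):=\frac1v\E\big[\alpha_j(\X)\,\Tr(\rho_\X S)\big].
\end{align}
The operator $S$ has two second moments, $\Tr[\sigma S^\dagger S]$ and $\Tr[\sigma SS^\dagger]$. Both are available in a converse, as in the Yuen--Lax and Holevo bounds~\cite{YuenLax,HolevoBook}. The next result identifies a combination of the two that can be bounded sharply for all probes at once.

\begin{prop}\label{prop:key}
Let $\eta:=\kappa-w$. For every probe $\rho$ and every bounded operator $S$:
\begin{subequations}\label{eq:key}
\begin{align}
\eta\,\Tr[\sigma S^\dagger S]+(1-\eta)\Tr[\sigma SS^\dagger]&\ge2w\,\|u(S)\|^2, &&\text{if }0\le\eta\le\tfrac12, \label{eq:keya}\\
\Tr[\sigma SS^\dagger]&\ge(w+\kappa)\|u(S)\|^2+(w-\kappa)\|u'(S)\|^2, &&\text{if }\eta\le0. \label{eq:keyb}
\end{align}
\end{subequations}
\end{prop}
\begin{IEEEproof}
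See Appendix~\ref{app:key}.
\end{IEEEproof}

Observe that $\eta\le1/2$ is exactly the condition $w\ge\tau/2$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\emph{Part 1).} Since $\mathcal G_n$ is closed and convex, it suffices to consider one probe and one POVM $M$. Let $s$ be a bounded measurable complex function of the outcome, and put
\begin{align*}
S=\int s\,dM,\qquad d=\E[\X\,s(\hat\X)]\in\mathbb C^{2n}.
\end{align*}
Then $v\,u_j(S)=(d_{2j-1}-id_{2j})/\sqrt2$ and $v\,u_j'(S)=(d_{2j-1}+id_{2j})/\sqrt2$, so that
\begin{align*}
v^2\|u(S)\|^2=d^\dagger\Pi d,\qquad v^2\|u'(S)\|^2=d^\dagger\bar\Pi d .
\end{align*}
By the Kadison--Schwarz inequality, both $S^\dagger S$ and $SS^\dagger$ are at most $\int|s|^2dM$. Hence the left-hand sides in \eqref{eq:key} are at most $\E|s(\hat\X)|^2$. Now $k=w$ in \eqref{eq:keya} and $k=\kappa$ in \eqref{eq:keyb}. In view of \eqref{eq:B}, both cases give
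\begin{align}
v^2\,\E|s(\hat\X)|^2\ge d^\dagger\B d. \label{eq:classical}
\end{align}
By truncation, \eqref{eq:classical} holds for every square-integrable $s$.

Let ${\bf m}=\E[\X|\hat\X]$ and $\F=\E[{\bf m}{\bf m}^{\rm T}]/v^2$. For $c\in\mathbb C^{2n}$ choose $s=c^{\rm T}{\bf m}$. Then $d=v^2\F c$ and $\E|s|^2=v^2c^\dagger\F c$, so \eqref{eq:classical} reads $\F\succeq\F\B\F$. This says that $\F^{1/2}\B\F^{1/2}\preceq\I$ on the range of $\F$, and therefore everywhere. Thus $\F\in\mathcal F$. By the orthogonality principle,
\begin{align*}
\Err\succeq\E\big[(\X-{\bf m})(\X-{\bf m})^{\rm T}\big]=v\I-v^2\F,
\end{align*}
and Proposition~\ref{prop:G} gives $\Err\in\mathcal G_n$.

\emph{Part 2).} Here $w<\tau/2<\kappa$, so it suffices to violate \eqref{eq:firstmode}. We start from the ancilla-assisted scheme of~\cite{Genoni}, adapted to the channel, and then remove the ancilla.

Let mode 1 form a two-mode squeezed vacuum with a noiseless mode $A$. At the receiver, the operators $q_1-\sqrt\tau q_A$ and $p_1+\sqrt\tau p_A$ have commutator $i(1-\tau)$. Take a vacuum mode $0$, and add $\sqrt{|1-\tau|}\,q_0$ to the first operator and $-\mathrm{sgn}(1-\tau)\sqrt{|1-\tau|}\,p_0$ to the second. The resulting operators commute. Measuring them yields $X_1$ and $X_2$ in Gaussian noise, whose variance tends to $y+|1-\tau|/2$ as the squeezing grows. The sum of the two minimum errors therefore tends to
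\begin{align}
2v-\frac{2v^2}{w+|1-\tau|/2}<2v-\frac{v^2}{w}, \label{eq:EA}
\end{align}
where we used $|1-\tau|/2\le y<w$.

Fix a finite squeezing and a bounded estimator for which the error is still below the right-hand side of \eqref{eq:EA}. This error is continuous, in trace norm, in the joint input state of modes 1 and $A$. We may thus truncate that state so that $A$ is finite dimensional.

The shifts of modes $2,\dots,n$ are independent of $(X_1,X_2)$. After averaging over them, these modes undergo $n-1$ independent uses of $\Ch_{\tau,w}$. By Proposition~\ref{prop:Q}, for large $n$ the system $A$ can be encoded into these modes and recovered by the receiver with arbitrarily small error, entanglement with mode 1 included. The receiver decodes, applies the scheme above, and estimates the other shifts by zero. This is a strategy on $n$ modes without an ancilla, and it violates \eqref{eq:firstmode}. \hfill$\blacksquare$

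\section{When Can the Error Vanish}\label{sec:entropy}

The idea behind \eqref{eq:conv} is to give the receiver, for the purpose of analysis, a second copy of $\X$ written on coherent states. If $\X$ can already be estimated well, this copy adds little entropy. We will show that it always adds at least $n\log(\eu v)$.

Let $\mathcal H$ be the Hilbert space of the $n$ modes. Define the isometry $J:\mathcal H\to L^2(\R^{2n})\otimes\mathcal H$ by $(J\psi)(x)=\sqrt{\gamma(x)}\,U(x)\psi$, and let $\Phi(T):=\Tr_{\mathcal H}[JTJ^\dagger]$. The channel $\Phi$ is complementary to $\Ch_{1,v}$, and $\Phi(T)$ has the integral kernel
\begin{align}
\sqrt{\gamma(x)\gamma(x')}\;\Tr\big[T\,U(x')^\dagger U(x)\big]. \label{eq:kernel}
\end{align}
We need the following instance of Holevo's bound on entropy gain~\cite{HolevoGain}.

\begin{prop}\label{prop:gain}
If a state $\sigma$ has finite mean photon number and $\Ent(\Phi(\sigma))<\infty$, then
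\begin{align}
\Ent(\Phi(\sigma))\ge\Ent(\sigma)+n\log(\eu v).
\end{align}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:gain}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:threshold}}\label{sec:proofthr}

\emph{Reduction.} Random choices do not lower the MSE. Any estimate can be approximated in mean square by a function of it with finitely many values. For a POVM with finitely many outcomes, the MSE has the form $\Tr[\rho R]$ with $R$ bounded. Thus $D_n(v)$ is the infimum over such POVMs and over pure probes $\psi$ of finite mean photon number. Fix such a pair, with MSE per quadrature $D$. By continuity of $g$, it is enough to prove $2g(vD)\ge\log(\eu v)$.

Call the received system $B$. Let $C$ consist of $2n$ further modes, and let $c_x$ be the product of coherent states with real amplitudes $\sqrt v\,x_1,\dots,\sqrt v\,x_{2n}$. Then
\begin{align}
\langle c_x,c_{x'}\rangle=\eu^{-v\|x-x'\|^2/2}. \label{eq:overlap}
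\end{align}
Define
\begin{align*}
\omega_{BC}:=\E\big[U(\X)|\psi\rangle\langle\psi|U(\X)^\dagger\otimes|c_\X\rangle\langle c_\X|\big].
\end{align*}
Its marginal on $B$ is $\sigma$. It has finite mean photon number, so all entropies below are finite.

\emph{Upper bound on the conditional entropy.} Measure $B$, and then displace $C$ by the amplitudes $-\sqrt v\,\hat\X$. The resulting average state $\omega'_C$ has mean photon number $v\,\E\|\X-\hat\X\|^2=2nvD$. Therefore
\begin{align}
\Ent(\omega_{BC})-\Ent(\sigma)\stackrel{a)}{\le}\Ent(C|\hat\X)\stackrel{b)}{\le}\Ent(\omega'_C)\stackrel{c)}{\le}2n\,g(vD), \label{eq:upper}
\end{align}
where the steps use: a) data processing for the conditional entropy; b) unitary invariance and concavity of the entropy; and c) the maximum entropy of $2n$ modes with a given mean photon number.

\emph{Lower bound on the conditional entropy.} We have $\omega_{BC}=GG^\dagger$ for the Hilbert--Schmidt operator
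\begin{align*}
Gf=\int f(x)\sqrt{\gamma(x)}\;U(x)\psi\otimes c_x\,dx,\qquad f\in L^2(\R^{2n}).
\end{align*}
The operator $U(x)^\dagger U(x')$ equals $U(x'-x)$ up to a phase. By \eqref{eq:channel}, replacing $\psi$ by $\sigma$ multiplies its expectation by exactly the factor in \eqref{eq:overlap}. Hence the kernel of $G^\dagger G$ is
\begin{align*}
\sqrt{\gamma(x)\gamma(x')}\,\langle\psi,U(x)^\dagger U(x')\psi\rangle\,\langle c_x,c_{x'}\rangle
=\sqrt{\gamma(x)\gamma(x')}\;\Tr\big[\sigma\,U(x)^\dagger U(x')\big].
\end{align*}
By \eqref{eq:kernel}, this is the complex conjugate of the kernel of $\Phi(\sigma)$. So $\omega_{BC}$ and $\Phi(\sigma)$ have the same nonzero eigenvalues, and Proposition~\ref{prop:gain} gives
\begin{align}
\Ent(\omega_{BC})-\Ent(\sigma)\ge n\log(\eu v). \label{eq:lower}
\end{align}
Together, \eqref{eq:upper} and \eqref{eq:lower} prove \eqref{eq:conv}. In particular, $D_\infty(v)>0$ for $v>1/\eu$. Since $g(t)\sim t\log(1/t)$ as $t\to0$, we also obtain the lower bound in \eqref{eq:exponent}.

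\emph{Achievability.} For $v<1/\eu$, condition \eqref{eq:cond} holds for all large primes $K$. The right-hand side of \eqref{eq:ach} tends to zero as $K\to\infty$, so $D_\infty(v)=0$.

For $v\ge1/\eu$, let $r_K$ and $p_K$ denote the sum and the probability in \eqref{eq:cond}, both evaluated at $v=1/\eu$. As $K\to\infty$,
\begin{align*}
r_K=\exp\left(-(1+o(1))\frac{2\pi K}{\eu}\right),\qquad p_K=\exp\left(-(1+o(1))\frac{\pi\eu K}{4}\right).
\end{align*}
Because $\eu^2<8$, we have $r_K\le p_K/2$ for all large $K$. The sum in \eqref{eq:cond} decreases with $v$ and the probability increases with $v$. So, for such $K$, condition \eqref{eq:cond} holds whenever $0\le\log(\eu v)<p_K$. Letting $K\to\infty$ gives $D_\infty(1/\eu)=0$.

For $v$ slightly above $1/\eu$, take the largest prime $K$ with $p_K>\log(\eu v)$. As $v\downarrow1/\eu$ we have $K\to\infty$. Since the ratio of consecutive primes tends to one, $\log(\eu v)=\exp(-(1+o(1))\pi\eu K/4)$. The right-hand side of \eqref{eq:ach} is then
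\begin{align*}
\exp\left(-(1+o(1))\frac{\pi K}{4v}\right)=(\eu v-1)^{1+o(1)},
\end{align*}
which completes the proof of \eqref{eq:exponent}. \hfill$\blacksquare$

\section{Conclusion}
We have located two thresholds for the estimation of a Gaussian displacement without an ancilla. Gaussian strategies exhaust the error region for every number of modes exactly when the averaged channel is antidegradable. In the noiseless case this means $v\ge1/2$. Also in the noiseless case, many modes can replace an entangled ancilla entirely exactly when $v\le1/\eu$.

The exact value of $D_n(v)$ for finite $n$ and $v<1/2$ remains open, as does that of $D_\infty(v)$ for $1/\eu<v<1/2$. The strategy in part 2) of Theorem~\ref{thm:main} improves one mode at the expense of the others. It therefore does not decide whether non-Gaussian probes lower the \emph{unweighted} error all the way up to $v=1/2$.

\appendices

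\section{Proof of Proposition~\ref{prop:G}}\label{app:G}

By \eqref{eq:gaussobs}, the smallest error matrix of a Gaussian strategy is $v\I-v^2\F$, where
\begin{align}
\F^{-1}=w\I+\tau\V+\V'. \label{eq:FG}
\end{align}
We have $\tau\V+\V'\succeq\pm i\kappa\Omega$. Since $0\le k\le\kappa$, a convex combination of these two inequalities gives $\F^{-1}\succeq\B$, that is, $\F\in\mathcal F$. The right-hand side of \eqref{eq:region} is closed and convex, so it contains $\mathcal G_n$. For the reverse inclusion, fix $\F\in\mathcal F$.

\emph{Case $w\ge\kappa$.} Mixing with $\I/(w+k)$ shows that invertible matrices are dense in $\mathcal F$, so we may assume that $\F$ is invertible. Then $\F^{-1}-w\I\succeq-i\kappa\Omega$. Hence $\V=\V'=(\F^{-1}-w\I)/(2\kappa)$ is a valid covariance matrix, and it satisfies \eqref{eq:FG}.

\emph{Case $w\le\kappa$.} Now $\B=2w\Pi$, so $\Pi\F\Pi\preceq\Pi/(2w)$. Let $\F_\pm=(\F\pm\Omega\F\Omega^{\rm T})/2$. Adding the last inequality to its complex conjugate gives
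\begin{align*}
\F_+=\Pi\F\Pi+\bar\Pi\F\bar\Pi\preceq\frac{\I}{2w}.
\end{align*}
The $(1,1)$ entry yields $\F_{11}+\F_{22}\le1/w$, which proves \eqref{eq:firstmode}.

Since $\F_+\pm\F_-\succeq0$, we have $\|\F_-\|\le1/(2w)$. Moreover, $\F_-$ anticommutes with $\Omega$. If $e$ is a unit eigenvector of $\F_-$, then $\Omega e$ is an orthogonal eigenvector with the opposite eigenvalue. The orthogonal complement of this pair is invariant under $\F_-$ and $\Omega$. By induction there is an orthonormal basis $\{e_j,\Omega e_j\}_{j=1}^n$ with $\F_-e_j=t_je_j/(2w)$ and $|t_j|\le1$.

For each $j$, select $e_j$ with probability $(1+t_j)/2$ and $\Omega e_j$ otherwise. Let ${\bf P}$ be the orthogonal projector onto the span of the selected vectors. Then
\begin{align*}
\F\preceq\frac{\I}{2w}+\F_-=\frac{\E[{\bf P}]}{w}.
\end{align*}
For each ${\bf P}$, the matrix $\V=\V'=\frac12(\epsilon{\bf P}+\epsilon^{-1}(\I-{\bf P}))$ is the covariance of a product of squeezed states in the modes defined by this basis. As $\epsilon\to0$, the matrix $\F$ determined by \eqref{eq:FG} tends to ${\bf P}/w$. Choosing at random among these strategies completes the proof.

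\section{Proof of Proposition~\ref{prop:key}}\label{app:key}

The linear span of the Weyl operators is a unital $*$-algebra that acts irreducibly. By the Kaplansky density theorem, every bounded $S$ is the strong-$*$ limit of a norm-bounded net from this span. Both sides of \eqref{eq:key} are continuous along such a net, because $\sigma$ and $\E[\alpha_j(\X)\rho_\X]$ are trace class. We may therefore assume that $S=\sum_rc_rW(z_r)$ is a finite sum.

For kernels on $\mathbb C^n\times\mathbb C^n$, write $K\succeq0$ if $\sum_{r,s}\bar c_rc_sK(z_r,z_s)\ge0$ for all finite families $(c_r,z_r)$. By the Schur product theorem, pointwise products of such kernels are again positive. The kernel $\zeta(z,z'):=\sum_j\bar z_jz_j'$ and its conjugate $\bar\zeta$ are positive. The Weyl relations read
\begin{align}
W(z)^\dagger W(z')=\eu^{(\zeta-\bar\zeta)/2}W(z'-z),\qquad W(z')W(z)^\dagger=\eu^{-(\zeta-\bar\zeta)/2}W(z'-z). \label{eq:weyl}
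\end{align}
Define
\begin{align*}
K_+(z,z')&:=\eu^{-w(\|z\|^2+\|z'\|^2)}\,\Tr\big[\rho\,W(\sqrt\tau z)^\dagger W(\sqrt\tau z')\big],\\
K_-(z,z')&:=\eu^{-w(\|z\|^2+\|z'\|^2)}\,\Tr\big[\rho\,W(\sqrt\tau z')W(\sqrt\tau z)^\dagger\big],\\
K_0(z,z')&:=\overline{\chi_\sigma(z)}\,\chi_\sigma(z').
\end{align*}
For $T=\sum_rc_r\eu^{-w\|z_r\|^2}W(\sqrt\tau z_r)$, both $\Tr[\rho T^\dagger T]$ and $\Tr[\rho TT^\dagger]$ are at least $|\Tr[\rho T]|^2$. Together with \eqref{eq:weyl}, this gives
\begin{align}
K_\pm\succeq K_0\succeq0,\qquad K_+=K_-\,\eu^{\tau(\zeta-\bar\zeta)}. \label{eq:Kpm}
\end{align}

We now express each term of \eqref{eq:key} by a kernel. Write $\alpha=\alpha(\X)$, and note that
\begin{align*}
\Tr[\rho_\X W(z)]=\chi_{\Ch_{\tau,y}(\rho)}(z)\,\eu^{\sum_j(z_j\bar\alpha_j-\bar z_j\alpha_j)},\qquad
\E\big[\eu^{\sum_j(z_j\bar\alpha_j-\bar z_j\alpha_j)}\big]=\eu^{-v\|z\|^2}.
\end{align*}
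Differentiating the second identity in $z_j$ and in $\bar z_j$ gives $u_j(W(z))=-\bar z_j\chi_\sigma(z)$ and $u'_j(W(z))=z_j\chi_\sigma(z)$. Thus $\|u(S)\|^2$ and $\|u'(S)\|^2$ are the quadratic forms of $K_0\bar\zeta$ and $K_0\zeta$, respectively.

Put $\beta:=\tau-\eta=w-(1-\tau)/2\ge0$, and note that $1-\eta=w+(1-\tau)/2$. By \eqref{eq:channel} and \eqref{eq:weyl}, the moments $\Tr[\sigma S^\dagger S]$ and $\Tr[\sigma SS^\dagger]$ are the quadratic forms of
\begin{align*}
L_+&=K_+\,\eu^{(1-\tau)(\zeta-\bar\zeta)/2+w(\zeta+\bar\zeta)}=K_+\,\eu^{(1-\eta)\zeta+\beta\bar\zeta},\\
L_-&=L_+\,\eu^{-(\zeta-\bar\zeta)}=K_+\,\eu^{-\eta\zeta+(1+\beta)\bar\zeta}.
\end{align*}

\emph{Case $\eta\le0$.} The exponential in $L_-$ is a power series in $\zeta,\bar\zeta$ with nonnegative coefficients. Keeping only its linear terms and using \eqref{eq:Kpm}, we get
\begin{align*}
L_-\succeq K_0\big(-\eta\zeta+(1+\beta)\bar\zeta\big)=K_0\big((w-\kappa)\zeta+(w+\kappa)\bar\zeta\big),
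\end{align*}
which is \eqref{eq:keyb}.

\emph{Case $0\le\eta\le1/2$.} By \eqref{eq:Kpm}, $K_+\eu^{-\eta\zeta+\beta\bar\zeta}=K_-\eu^{\beta\zeta-\eta\bar\zeta}$. We split the remaining factor of $L_-$ as $\eu^{\bar\zeta}=1+(\eu^{\bar\zeta}-1)$, and apply this identity to the second piece. The result is
\begin{align}
\eta L_++(1-\eta)L_-
&=K_+\,\eu^{\beta\bar\zeta}\Big[\eta\,\eu^{(1-\eta)\zeta}+(1-\eta)\,\eu^{-\eta\zeta}\Big]\notag\\
&\quad+(1-\eta)\,K_-\,\eu^{\beta\zeta}\Big[\eu^{(1-\eta)\bar\zeta}-\eu^{-\eta\bar\zeta}\Big]. \label{eq:split}
\end{align}
Let $b_j:=(1-\eta)^j-(-\eta)^j$ for $j\ge1$. Then $b_1=1$, and $b_j\ge0$ because $0\le\eta\le1/2$. The two brackets in \eqref{eq:split} are equal to
\begin{align*}
1+\eta(1-\eta)\sum_{j\ge2}b_{j-1}\frac{\zeta^j}{j!}\qquad\text{and}\qquad\sum_{j\ge1}b_j\frac{\bar\zeta^j}{j!}.
\end{align*}
Every term in the expansion of \eqref{eq:split} is therefore a positive kernel. Keeping only the terms $K_+\bar\zeta$ and $K_-\bar\zeta$, we obtain
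\begin{align*}
\eta L_++(1-\eta)L_-\succeq\beta K_+\bar\zeta+(1-\eta)K_-\bar\zeta\succeq(\beta+1-\eta)K_0\bar\zeta=2w\,K_0\bar\zeta,
\end{align*}
which is \eqref{eq:keya}.

\section{Proof of Proposition~\ref{prop:gain}}\label{app:gain}

For $f\in L^2(\R^{2n})$ let $Y_f=\int\overline{f(x)}\sqrt{\gamma(x)}\,U(x)\,dx$. If $T$ is trace class and $0\preceq T\preceq I$, then
\begin{align*}
\langle f,\Phi(T)f\rangle=\Tr[Y_fTY_f^\dagger]\le\Tr[Y_fY_f^\dagger]=(2\pi)^n\int|f(x)|^2\gamma(x)\,dx,
\end{align*}
where the last step is the Plancherel formula for Weyl operators~\cite{HolevoBook}. Hence $\Phi(T)\preceq Q$, where $Q$ is multiplication by the bounded function $(2\pi)^n\gamma(x)=v^{-n}\eu^{-\|x\|^2/(2v)}$.

Take $T=\eu^{-tN}$, where $t>0$ and $N$ is the total photon number operator. Let $\mathsf D(\sigma\|T)=\Tr[\sigma(\log\sigma-\log T)]$ be the relative entropy. For every $\epsilon>0$,
\begin{align*}
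-\Ent(\sigma)+t\,\Tr[\sigma N]=\mathsf D(\sigma\|T)
&\stackrel{a)}{\ge}\mathsf D(\Phi(\sigma)\|\Phi(T))\\
&\stackrel{b)}{\ge}-\Ent(\Phi(\sigma))-\Tr\big[\Phi(\sigma)\log(Q+\epsilon)\big]\\
&\stackrel{c)}{=}-\Ent(\Phi(\sigma))-\E\log\big((2\pi)^n\gamma(\X)+\epsilon\big),
\end{align*}
where the steps use: a) monotonicity of the relative entropy; b) operator monotonicity of the logarithm; and c) the fact that the variable $x$ has density $\gamma$ in the state $\Phi(\sigma)$. Let $\epsilon\downarrow0$ and $t\downarrow0$. The claim follows from $-\E\log((2\pi)^n\gamma(\X))=n\log v+n$.

\section{Proof of Proposition~\ref{prop:ach}}\label{app:ach}

The construction concatenates GKP qudits with a random linear code, as in~\cite{GKP,HP}, and uses the analog part of the syndrome in decoding, as in~\cite{Fukui}. We keep track of two exponentially small terms, since they decide what happens at $v=1/\eu$.

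\emph{Step 1: measuring modulo a lattice.} Call a lattice $\Lambda\subset\R^{2n}$ self-dual if it equals
\begin{align*}
\Lambda^\circ:=\{x:\ x^{\rm T}\Omega\lambda\in2\pi\Z\text{ for all }\lambda\in\Lambda\}.
\end{align*}
We claim that, for such a lattice and any bounded measurable $\Lambda$-periodic function $f:\R^{2n}\to\R^{2n}$,
\begin{align}
2nD_n(v)\le\E\|\X-f(\X)\|^2. \label{eq:lattice}
\end{align}

Let $\lambda_1,\dots,\lambda_{2n}$ be a basis of $\Lambda$. The unitaries $U(\lambda_j)$ commute, and
\begin{align*}
U(x)^\dagger U(\lambda_j)U(x)=\eu^{ix^{\rm T}\Omega\lambda_j}U(\lambda_j).
\end{align*}
The map $x\mapsto(\eu^{ix^{\rm T}\Omega\lambda_j})_j$ identifies $\R^{2n}/\Lambda$ with the torus that carries their joint spectral measure. Under this identification, a displacement by $x$ shifts the outcome of the joint measurement by $x$.

Pick a point in the support of the spectral measure. Take as the probe a unit vector in the spectral subspace of the $\delta$-neighborhood of that point. The measurement then reveals $\X+{\bf Z}$ modulo $\Lambda$, where ${\bf Z}$ is independent of $\X$ and $\|{\bf Z}\|\le\delta$. The function
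\begin{align*}
z\mapsto\E\|\X-f(\X+z)\|^2=\int\|x-z-f(x)\|^2\gamma(x-z)\,dx
\end{align*}
is continuous by dominated convergence. Letting $\delta\to0$ proves \eqref{eq:lattice}.

\emph{Step 2: the lattice.} Let $n$ be even and $\ell=\sqrt{2\pi/K}$, so that $L=K\ell$. For a subspace $\mathcal C\subset\mathbb F_K^n$ of dimension $n/2$, put
\begin{align*}
\Lambda=\ell(\mathcal C+K\Z^n)\times\ell(\mathcal C^\perp+K\Z^n),
\end{align*}
where the two factors hold the position and the momentum coordinates. Symplectic products of lattice vectors lie in $\ell^2K\Z=2\pi\Z$, so $\Lambda\subseteq\Lambda^\circ$. The covolume of $\Lambda$ is $\ell^{2n}K^n=(2\pi)^n$, and that of $\Lambda^\circ$ is $(2\pi)^{2n}/(2\pi)^n$. Hence $\Lambda$ is self-dual.

Write each coordinate of $\X$ as $X_i=\ell(J_i+T_i)$ with $J_i\in\Z$ and $T_i\in[0,1)$, and let $A_i=J_i\bmod K$. From $\X$ modulo $\Lambda$ we learn all the $T_i$. We also learn the coset modulo $\mathcal C$ of the position part of $(A_i)$, and the coset modulo $\mathcal C^\perp$ of its momentum part.

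\emph{Step 3: the entropy to be resolved.} For a single coordinate, the chain rule gives
\begin{align*}
h(X)=\log\ell+h(T)+H(A|T)+H(J|A,T).
\end{align*}
Since $h(X)=\frac12\log(2\pi\eu v)$, this becomes
\begin{align}
H(A|T)=\frac12\log K+\frac12\log(\eu v)-h(T)-H(J|A,T). \label{eq:HA}
\end{align}
The density $p_T$ has Fourier coefficients $\eu^{-\pi Kvj^2}$. By $\log t\le t-1$ and Parseval's identity,
\begin{align*}
-h(T)\le\int_0^1p_T^2-1=\sum_{j\ne0}\eu^{-2\pi Kvj^2}.
\end{align*}
The pair $(A,T)$ is equivalent to $X$ modulo $L$. Given this pair, the most likely value of $X$ is its representative $[X]$ in $[-L/2,L/2)$. The entropy of a discrete law is at least one minus its largest mass, so
\begin{align*}
H(J|A,T)\ge\Pr(|X|>L/2).
\end{align*}
Thus \eqref{eq:cond} and \eqref{eq:HA} imply $H(A|T)+\epsilon<\frac12\log K$ for some $\epsilon>0$.

\emph{Step 4: decoding.} For the position part, list the vectors in $\mathbb F_K^n$ whose conditional probability given the $T_i$ is at least $\eu^{-n(H(A|T)+\epsilon)}$. The list has at most $\eu^{n(H(A|T)+\epsilon)}$ members. By the law of large numbers, it contains the true vector with probability tending to one.

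Choose $\mathcal C$ uniformly at random. Any fixed nonzero vector belongs to $\mathcal C$ with probability at most $K^{-n/2}$. By the union bound, the probability that another member of the list lies in the observed coset tends to zero. The same argument applies to the momentum part, since $\mathcal C^\perp$ is also uniformly distributed. Hence there are codes for which all the $A_i$, and so all the $[X_i]$, are recovered except with probability $\epsilon_n\to0$.

Let $f$ output the decoded values of $[X_i]$, always in $[-L/2,L/2)$. By \eqref{eq:lattice} and the triangle inequality,
\begin{align*}
\sqrt{D_n(v)}\le\sqrt{\E(X-[X])^2}+L\sqrt{\epsilon_n}.
\end{align*}
Finally, $|X-[X]|\le2|X|\,1_{\{|X|\ge L/2\}}$. Letting $n\to\infty$ gives \eqref{eq:ach}.

\end{document}
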